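\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbf M}
\newcommand{\R}{\mathbb R}

\title{A short proof of structural instability\\
for unfoldings of ``ears'' and ``glasses''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharuk, Kudryashov and Solodovnikov found a numerical invariant of generic
unfoldings of vector fields on $S^2$ with the separatrix graphs ``ears'' and
``glasses''. We give a short self-contained proof of their theorem. It uses
neither uniqueness nor monotonicity of sparkling separatrix connections, and its
only analytic input is the exponent of the correspondence map of a saddle. The
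parameters are chosen so that the phase portrait itself shows whether a winding
separatrix has gained or lost a turn.

The argument also proves more: one of the two families may be merely continuous,
and the change of parameters need not be invertible.
\end{abstract}

\section{Introduction}

Arnold~\cite{AAIS} conjectured that structural stability, which is typical for
individual vector fields on the sphere, is also typical for finite-parameter
families. Ilyashenko, Kudryashov and Schurov~\cite{IKS} gave a counterexample with
three parameters, the unfolding of the polycycle ``tears of the heart''. Their
invariant comes from \emph{sparkling connections}, a phenomenon that goes back to
Malta and Palis~\cite{MP}. When a loop is broken, a separatrix that used to wind
onto it makes only finitely many turns, and for some parameter values it then
falls into the saddle.

Goncharuk, Kudryashov and Solodovnikov~\cite{GKS} found two more examples,
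``ears'' and ``glasses''. Each consists of two saddle loops joined by a
connection. Their theorem is the basis of the constructions in~\cite{GK22}, where
it is quoted as a ready result. The papers~\cite{GK20,IMS} obtain further
invariants of ``tears of the heart'' from finer asymptotics. The only proof for
``ears'' and ``glasses'' known to us is the original one, which has three steps.
\begin{enumerate}
\item For each large $n$, the sparkling connections with $n$ turns form a single
hypersurface in the parameter space, and these hypersurfaces are ordered by $n$.
This is taken from \cite[Lemma~4]{IKS}, which rests on estimates for the
derivatives of the correspondence map in the phase variable and in the parameter.
\item An equivalence preserves the order of the hypersurfaces, and hence the
number of turns up to a constant.
\item The numbers of turns at the two loops are compared on a ``synchronizing''
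subfamily of codimension two, whose equations are studied separately for the two
graphs.
\end{enumerate}

The first step is the hard one. It is needed because a single broken loop does not
show whether a turn is gained or lost when a sparkling connection is crossed. We
observe that the second loop does show this. The orbits that leave the first loop
fill an interval on a cross-section, and the orbits captured by the second loop
fill another. Suppose that the two intervals overlap and neither contains the
other. Then, near a sparkling connection, the winding separatrix is captured on
one side of the connection and escapes on the other. So equivalent families gain
and lose turns simultaneously, whatever the set of connections looks like. This is
Lemma~\ref{lem:key}, and it replaces the first two steps. The third is replaced by
an inclusion of intervals, which gives one inequality between the invariants, for
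both graphs at once. Time reversal gives the other.

The examples, the invariant and the idea of comparing two turn counts belong
to~\cite{GKS,IKS}. Lemmas~\ref{lem:exp} and~\ref{lem:turns} are crude forms of
estimates in~\cite{IKS}, and we prove them here. We take for granted only textbook
facts: the stable manifold theorem with parameters, persistence of hyperbolic
singular points and cycles, and the Poincar\'e--Bendixson theorem.

\section{Preliminaries}

\subsection{Families and equivalences}

The terminology is that of~\cite{GKS}. We write $\Vect$ for the space of $C^3$
vector fields on $S^2$. A \emph{local family} is a germ $V=\{v_\alpha\}$,
$\alpha\in(\R^k,0)$, of class $C^3$ in the parameter and the phase variable
together. Two fields are \emph{equivalent} if an orientation preserving
homeomorphism of $S^2$ maps the oriented orbits of one onto those of the other.

\begin{definition}
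A \emph{weak equivalence} of local families $V$, $\tilde V$ consists of a germ of
a homeomorphism $h$ of $(\R^k,0)$ and, for each small $\alpha$, an equivalence
$H_\alpha$ of $v_\alpha$ with $\tilde v_{h(\alpha)}$. It has the
\emph{Sep-tracing} property if the maps $H_\alpha$ take continuous families of
saddles and of their local separatrices to continuous families.
\end{definition}

\begin{definition}
Let $\bM\subset\Vect$ be a submanifold of finite codimension. A function $\varphi$
on $\bM$ is \emph{robustly invariant} if $\varphi(v_0)=\varphi(\tilde v_0)$
whenever two local families, with any number of parameters, are transverse to
$\bM$ at $v_0,\tilde v_0\in\bM$ and are weakly equivalent with Sep-tracing. The
submanifold is \emph{topologically distinguished} in a neighbourhood $\mathcal U$
if every field in $\mathcal U$ that is equivalent to a field in $\bM$ lies
in~$\bM$.
\end{definition}

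An orbit \emph{goes to} a set if this is its limit set in positive time, and
\emph{comes from} a set if this is its limit set in negative time. An
\emph{attractor} is a hyperbolic sink or a hyperbolic attracting cycle, and a
\emph{repeller} is an attractor of the reversed field. A saddle with eigenvalues
$\nu_-<0<\nu_+$ has \emph{characteristic number} $|\nu_-|/\nu_+$.

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorems 1 and 4]{GKS}}]\label{thm:main}
Let $\bM$ be the set of vector fields with ``ears'' or ``glasses'', and let
$\varphi=-\ln\rho/\ln\lambda$, where $\lambda$ and $\rho$ are the characteristic
numbers of the two saddles with loops (see Section~\ref{sec:class}). Then $\bM$ is
a Banach submanifold of codimension three, $\varphi$ is smooth on it, and
\begin{enumerate}
\item $\bM$ is topologically distinguished in some neighbourhood;
\item $\varphi$ is robustly invariant;
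\item $\varphi(\bM)=(0,\infty)$;
\item $d\varphi$ vanishes nowhere on $\bM$.
\end{enumerate}
\end{theorem}

The substance of the theorem is assertion 2. The other assertions are routine, and
we check them in Section~\ref{sec:routine}.

\section{Saddle loop bifurcation}\label{sec:loop}

Let $v$ have a hyperbolic saddle $L$ with characteristic number $\lambda>1$ and a
loop $l$, formed by a stable separatrix $l^s$ and an unstable separatrix $l^u$.
Denote the other stable separatrix of $L$ by $s$ and the other unstable one by
$b^u$. The \emph{inside} of $l$ is the disc that does not contain them. Assume
that $s$ comes from a repeller $B$, and that an unstable separatrix $\gamma$ of
another hyperbolic saddle winds onto $l$ from the inside. For a field $w$ close to
$v$, the same letters denote the continuations of these objects. The number
$\lambda$ always refers to $v$.

\subsection{Correspondence maps}

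Take cross-sections $\Gamma$ to $l$ and $\Sigma$ to $b^u$. We choose $\Gamma$,
then $\Sigma$, and then the neighbourhood of $v$ as small as needed. Fix smooth
coordinates $x$ on $\Gamma$ and $z$ on $\Sigma$, with $x$ increasing towards the
inside of $l$. Shift them, depending on $w$, so that $l^s$ meets $\Gamma$ at $x=0$
and $b^u$ meets $\Sigma$ at $z=0$. Here and below we mean the first intersection,
counting from the saddle. Define $\eps=\eps(w)$ by saying that $l^u$ meets
$\Gamma$ at $x=-\eps$.

An orbit that starts on $\Gamma$ at $x>0$ passes $L$, follows $l^u$, and returns
to $\Gamma$ at a point which we write as $P(x)-\eps$. An orbit that starts at a
small $x<0$ passes $L$, follows $b^u$, and reaches $\Sigma$ at a point $z=Q(-x)$.
We orient $z$ so that $Q>0$. Both $P$ and $Q$ are increasing maps that depend on
$w$, and we put $P(0)=Q(0)=0$.

\begin{lemma}\label{lem:exp}
The maps $P$ and $Q$ are continuous in $(x,w)$, $x\ge0$, and
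\[
P(x)=x^{\lambda+o(1)},\qquad Q(x)=x^{\lambda+o(1)}
\qquad\text{as } x\to0+,\ w\to v .
\]
\end{lemma}

\begin{proof}
Near $L$ take $C^2$ coordinates, depending continuously on $w$, in which the local
separatrices are the axes. The field becomes $\dot\xi=a\xi$, $\dot\eta=-c\eta$,
where $a$ and $c$ are positive continuous functions of $(\xi,\eta,w)$, and
$c/a=\lambda$ at $(0,0,v)$. Given a small $\kappa>0$, choose a square
$|\xi|,|\eta|\le d$ on which $|c/a-\lambda|<\kappa$ for all $w$ near $v$. Along an
orbit, the derivative of $\ln|\eta|$ with respect to $\ln|\xi|$ is $-c/a$. So an
orbit that enters the square at $|\xi|=\theta d$ leaves it with
$\theta^{\lambda+\kappa}\le|\eta|/d\le\theta^{\lambda-\kappa}$. The transitions
between the square and the cross-sections are bi-Lipschitz, uniformly in $w$.
Hence, for small $x$, both $P(x)$ and $Q(x)$ lie between
$C^{-1}x^{\lambda+\kappa}$ and $Cx^{\lambda-\kappa}$, with $C$ independent of $x$
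and $w$. This gives the asymptotics and the continuity at $x=0$. For $x>0$,
continuity is that of the flow.
\end{proof}

Since $\lambda>1$, we may assume from now on that $P(x)\le x/2$.

\subsection{The exit interval}

For $\eps>0$ let $J=[0,Q(\eps)]\subset\Sigma$. Its endpoints lie on $b^u$ and
$l^u$. For $\eps\le0$ let $J=\{0\}$. The interval $J$ and the sign of $\eps$ can
be recognized from the past of orbits.

\begin{lemma}\label{lem:past}
\textup{(a)} The orbit through $p\in\Sigma$ comes from $B$ if $p\notin J$, and
from $L$ if $p$ is an endpoint of $J$. If $p$ is interior to $J$, the orbit comes
from neither, and in negative time it is trapped in a disc close to the inside
of~$l$.

\textup{(b)} The separatrix $l^s$ comes from $B$ if $\eps<0$, from $L$ if
$\eps=0$, and from neither if $\eps>0$.
\end{lemma}

\begin{proof}
Follow the orbits in negative time. From $z<0$ the orbit passes $L$ and leaves
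along $s$, so it comes from $B$. The orbit of $z=0$ is $b^u$. From $z>0$ it
arrives at $\Gamma$ at the point $x=-Q^{-1}(z)$. So both assertions reduce to
describing the past of a point $x\le0$ of $\Gamma$.

If $x<-\eps$, the orbit runs along the outer side of $l^u$, passes $L$ and leaves
along $s$, so it comes from $B$. If $x=-\eps$, the orbit is $l^u$. Finally, let
$-\eps<x\le0$. The arcs of $l^s$ and $l^u$ between $L$ and $\Gamma$, together with
the segment $[-\eps,0]\subset\Gamma$, bound a disc $D$ close to the inside of $l$.
Orbits cross $\partial D$ only through this segment, and only outwards. So the
negative half-orbit of $x$ stays in the interior of $D$. It does not come from
$B$, which is disjoint from $D$. Nor does it come from $L$, because the local
unstable separatrices of $L$ miss the interior of $D$.
\end{proof}

\subsection{Sparkling separatrix connections}

Fix a point at which $\gamma$ crosses $\Gamma$ for the field $v$, and let $x_0>0$
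be its continuation to $w$. The subsequent crossings are
\[
x_{n+1}=P(x_n)-\eps,\qquad\text{as long as } x_n>0 .
\]
For $\eps>0$, the \emph{number of turns} $N=N(w)$ is the first index with
$x_N\le0$. It is finite because $x_{n+1}\le x_n/2-\eps$. If $x_N=0$, then
$\gamma=l^s$, and we have a sparkling connection. Otherwise $-\eps<x_N<0$, and
$\gamma$ goes on to cross $\Sigma$ at the point $Q(-x_N)$ of $J$.

Put $T(x)=\ln\ln(1/x)$, and write $|J|$ for the length of $J$.

\begin{lemma}\label{lem:turns}
As $w\to v$ with $\eps>0$, we have $N\to\infty$ and $N\sim T(|J|)/\ln\lambda$.
\end{lemma}

\begin{proof}
Let $m$ be the first index with $x_m\le\eps$. Then $N$ equals $m$ or $m+1$. Also
$m\to\infty$, since each $x_n$ tends to a positive limit while $\eps\to0$. From
$P(x_n)=x_{n+1}+\eps$ we get
\[
\tfrac12P(x_n)<x_{n+1}<P(x_n)\quad(n<m-1),
\qquad
\tfrac12P(x_{m-1})\le\eps<x_{m-1}.
\]
By Lemma~\ref{lem:exp}, each of $P$, $\frac12P$ and $Q$ increases $T$ by
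$\ln\lambda+o(1)$ as $x\to0$ and $w\to v$. Since $x_n\le2^{-n}x_0$, the first pair
of inequalities shows that $T(x_{n+1})-T(x_n)\to\ln\lambda$ as $n\to\infty$ and
$w\to v$, with $n<m-1$. Summation gives $T(x_{m-1})\sim m\ln\lambda$. By the
second pair, $T(\eps)=T(x_{m-1})+O(1)$. Finally,
$T(|J|)=T(Q(\eps))=T(\eps)+O(1)$.
\end{proof}

\section{Vector fields with ``ears'' or ``glasses''}

\subsection{The class of degenerate vector fields}\label{sec:class}

\begin{definition}[\cite{GKS}]
The set $\bM$ consists of the fields $v$ with the following properties.
\begin{itemize}
\item[(M1)] There are hyperbolic saddles $L$ and $R$ with loops $l$ and $r$, and a
connection $b$ from $L$ to $R$.
\item[(M2)] The characteristic numbers of $L$ and $R$ satisfy $\lambda>1>\rho$.
\item[(M3)] A separatrix $\gamma_L$ of a hyperbolic saddle inside $l$ winds onto
$l$ in positive time. A separatrix $\gamma_R$ of a hyperbolic saddle inside $r$
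winds onto $r$ in negative time.
\item[(M4)] The fourth separatrix $s$ of $L$ comes from a repeller $B$. The fourth
separatrix $u$ of $R$ goes to an attractor $A$.
\item[(M5)] All singular points and cycles are hyperbolic, and $l$, $b$, $r$ are
the only saddle connections.
\end{itemize}
\end{definition}

Condition (M5) is the Andronov--Pontryagin form of the requirement in~\cite{GKS}
that $v$ be structurally stable away from $l\cup b\cup r$. The graph is called
``ears'' or ``glasses'' according to the relative orientation of the loops. We put
$\mu=1/\rho>1$, so that $\varphi=\ln\mu/\ln\lambda$.

Suppose that $v$ satisfies (M1)--(M4). Section~\ref{sec:loop} applies to the
saddle $L$ of $v$, and also to the saddle $R$ of $-v$, whose characteristic number
is $\mu$. We use the same cross-section $\Sigma$ to $b$ both times. For $w$ near
$v$, the first application gives $\eps$, $J_L$, $N_L$, and the second gives their
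analogues $\delta$, $J_R$, $N_R$. For $\delta>0$, the endpoints of $J_R$ lie on
the stable separatrices $b^s$ and $r^s$ of $R$ that continue $b$ and $r$. On
$\Sigma$ we keep the coordinate $z$ attached to $L$, and let $\sigma$ be the
coordinate of $b^s$. The interval $J_R$ extends from $\sigma$ in a direction that
does not depend on $w$.

The map $\psi=(\eps,\sigma,\delta)$ measures the splitting of the three
connections. Near a point of $\bM$, it is a defining map for $\bM$ (see
Section~\ref{sec:routine}). We shall prove the following statement, which contains
\cite[Theorem~5]{GKS}.

\begin{theorem}\label{thm:marked}
Let $v_0$ and $\tilde v_0$ satisfy \textup{(M1)--(M4)}. Let $\{v_\alpha\}$,
$\alpha\in(\R^k,0)$, be a local family such that $\alpha\mapsto\psi(v_\alpha)$ has
rank three at $0$, and let $\alpha\mapsto\tilde v_\alpha\in\Vect$ be any
continuous map. Suppose that for each small $\alpha$ there is an equivalence
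$H_\alpha$ of $v_\alpha$ with $\tilde v_\alpha$ that takes $L$, $R$, each of their
separatrices, $\gamma_L$ and $\gamma_R$ to the objects with the same names. Then
$\varphi(v_0)=\varphi(\tilde v_0)$.
\end{theorem}

This implies assertion 2 of Theorem~\ref{thm:main}. Indeed, let $(h,H_\alpha)$ be
a weak equivalence with Sep-tracing between two families transverse to $\bM$. By
(M5), $H_0$ takes $l$, $b$, $r$ to $\tilde l$, $\tilde b$, $\tilde r$, so it
respects the names of $L$, $R$ and their separatrices. Choose
$\tilde\gamma_L=H_0(\gamma_L)$ and $\tilde\gamma_R=H_0(\gamma_R)$. By Sep-tracing,
$H_\alpha$ respects all these names for small $\alpha$. Now apply
Theorem~\ref{thm:marked} to $\{v_\alpha\}$ and the continuous family
$\{\tilde v_{h(\alpha)}\}$.

\subsection{Comparing two families}

In this subsection and the next we prove Theorem~\ref{thm:marked}. A tilde marks
the objects that belong to $\tilde v_\alpha$. The map $H_\alpha$ takes $A$ to
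$\tilde A$ and $B$ to $\tilde B$, since these are limit sets of $u$ and $s$. By
Lemma~\ref{lem:past}(b), $\eps,\delta>0$ implies $\tilde\eps,\tilde\delta>0$.
Lemma~\ref{lem:past}(a), applied to $R$, says that the orbit through $p\in\Sigma$
\begin{equation}\label{eq:future}
\begin{cases}
\text{goes to } A & \text{if } p\notin J_R,\\
\text{goes to } R & \text{if $p$ is an endpoint of } J_R,\\
\text{goes to none of } A,\ R,\ L & \text{if $p$ is interior to } J_R.
\end{cases}
\end{equation}

\begin{definition}
A field is \emph{linked} if $\eps,\delta>0$ and the endpoints of $J_L$ and $J_R$
are distinct and alternate along $\Sigma$; see Figure~\ref{fig:linked}.
\end{definition}

This condition is open, and it is symmetric under time reversal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-1,0)--(7,0) node[right]{$\Sigma$};
\draw[very thick] (0,0.15) node[above]{$b^u$} -- node[above]{$J_L$}
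  (2.6,0.15) node[above]{$l^u$};
\draw[very thick] (1.6,-0.15) node[below]{$b^s$} -- node[below]{$J_R$}
  (6,-0.15) node[below]{$r^s$};
\end{tikzpicture}
\caption{A linked field. Here $b^u$ goes to $A$, while $l^u$ is captured by the
broken loop $r$.}\label{fig:linked}
\end{figure}

\begin{lemma}\label{lem:key}
If $v_\alpha$ is linked, then so is $\tilde v_\alpha$. On the set of such
$\alpha$, the differences $N_L-\tilde N_L$ and $N_R-\tilde N_R$ are locally
constant.
\end{lemma}

\begin{proof}
By \eqref{eq:future}, a field with $\eps,\delta>0$ is linked if and only if
neither of $b^u$, $l^u$ goes to $R$ and exactly one of them goes to $A$. This
property is preserved by $H_\alpha$, which proves the first claim.

By symmetry it remains to treat $N_L$. Let $v_{\alpha_0}$ be linked, and put
$n=N_L(\alpha_0)$. By \eqref{eq:future}, no orbit through $\Sigma$ goes to $L$. So
at $\alpha_0$ we have $x_n=0$ if and only if $\gamma_L$ goes to $L$. Thus either
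both families have a sparkling connection at $\alpha_0$, or neither does. In the
latter case $N_L$ and $\tilde N_L$ are both constant near $\alpha_0$.

In the former case, there are three possibilities for $\alpha$ near $\alpha_0$.
\begin{itemize}
\item $x_n=0$. Then $N_L=n$, and $\gamma_L$ goes to $L$.
\item $x_n<0$. Then $N_L=n$, and $\gamma_L$ crosses $\Sigma$ at $Q(-x_n)$, close
to $b^u$.
\item $x_n>0$. Then $x_{n+1}=P(x_n)-\eps$ is close to $-\eps$. So $N_L=n+1$, and
$\gamma_L$ crosses $\Sigma$ close to $l^u$.
\end{itemize}
At $\alpha_0$, one endpoint of $J_L$ is interior to $J_R$ and the other is outside
$J_R$. So by \eqref{eq:future}, in the second case $\gamma_L$ goes to $A$ exactly
when $b^u$ does, that is, when $l^u$ does not. In the third case it goes to $A$
exactly when $l^u$ does. Therefore $N_L(\alpha)-N_L(\alpha_0)$ equals $1$ if
\begin{center}
$\gamma_L$ does not go to $L$, and either both or neither of $\gamma_L$, $l^u$ go
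to $A$,
\end{center}
and equals $0$ otherwise. The same rule computes
$\tilde N_L(\alpha)-\tilde N_L(\alpha_0)$, and $H_\alpha$ preserves the displayed
condition. Hence the two increments are equal.
\end{proof}

\subsection{A linked subfamily}

Restrict both families to a three-dimensional submanifold through $0$ on which
$(\eps,\sigma,\delta)$ are coordinates. Let $\lambda$ and $\mu$ be those of $v_0$.
For small $t>0$ consider the parameter values
\[
\eps=t^\mu,\qquad \delta=t,\qquad 0\le\sigma\le t .
\]
By Lemma~\ref{lem:exp}, as $t\to0$ we have, uniformly in $\sigma$,
\begin{equation}\label{eq:lengths}
|J_L|=t^{\lambda\mu+o(1)},\qquad |J_R|=t^{\mu+o(1)} .
\end{equation}
So $t^{2\lambda\mu}<|J_L|<|J_R|<t$ for all $t$ less than some $t_0$. Let
$\sigma_t$ be the least $\sigma$ for which $\sigma=|J_L|$. It exists by the
intermediate value theorem, and $\sigma_t>t^{2\lambda\mu}$. Put
\[
X_t=\{(t^\mu,\sigma,t): 0<\sigma<\sigma_t\},\qquad X=\bigcup_{0<t<t_0}X_t .
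\]

Along $X_t$, the endpoint $\sigma$ of $J_R$ moves through the interior of $J_L$
from one end to the other. The second endpoint of $J_R$ stays outside $J_L$,
because $J_R$ is the longer interval. So $v_\alpha$ is linked for all
$\alpha\in X$. The set $X$ is connected, since it contains the curve
$(t^\mu,t^{2\lambda\mu},t)$, which meets every segment $X_t$. By
Lemma~\ref{lem:key},
\begin{equation}\label{eq:const}
N_L-\tilde N_L\quad\text{and}\quad N_R-\tilde N_R\quad\text{are constant on } X .
\end{equation}

At one of the two ends of $X_t$ we have $J_L\subset J_R$. This end is $\sigma=0$
if $J_R$ extends from $\sigma$ in the positive direction, and $\sigma=\sigma_t$
otherwise. By \eqref{eq:future}, the inclusion means that neither $b^u$ nor $l^u$
goes to $A$. Hence $\tilde J_L\subset\tilde J_R$ at the same parameter value. By
continuity, there is a point $\alpha_t\in X_t$ at which
$|\tilde J_L|<2|\tilde J_R|$.

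Now let $t\to0$, and apply Lemma~\ref{lem:turns} at the points $\alpha_t$. Using
\eqref{eq:lengths} for the first family and the last inequality for the second, we
get
\[
\frac{N_L}{N_R}\sim\varphi(v_0)\,\frac{T(|J_L|)}{T(|J_R|)}
\longrightarrow\varphi(v_0),
\qquad
\frac{\tilde N_L}{\tilde N_R}\sim
\varphi(\tilde v_0)\,\frac{T(|\tilde J_L|)}{T(|\tilde J_R|)}
\ge\varphi(\tilde v_0)+o(1).
\]
All four numbers of turns tend to infinity, so by \eqref{eq:const} the two ratios
have the same limit. Thus $\varphi(v_0)\ge\varphi(\tilde v_0)$.

Reversing time in both families preserves the hypotheses, exchanges $L$ with $R$,
and replaces $\varphi$ by $1/\varphi$. This gives the opposite inequality and
proves Theorem~\ref{thm:marked}.\qed

\subsection{The remaining assertions}\label{sec:routine}

Let $v\in\bM$, and let $w$ be close to $v$. By (M5) and the Poincar\'e--Bendixson
theorem, an unstable separatrix of a saddle $S\ne L,R$ of $v$ either goes to an
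attractor or winds onto $l$ from the inside. Likewise, a stable one either comes
from a repeller or winds onto $r$ from the inside in negative time.

\paragraph{If $w$ is equivalent to a field in $\bM$, then $\psi(w)=0$.}
A saddle $S\ne L,R$ cannot lie inside both loops. So either both its unstable
separatrices go to attractors, or both its stable separatrices come from
repellers. This persists for $w$, so the two saddles of $w$ that have loops are
$L$ and $R$. As $s$ comes from $B$, the loop of $L$ is $l^s$, and $\eps=0$ by
Lemma~\ref{lem:past}(b). In the same way $\delta=0$. The connection between $L$
and $R$ is neither $s$ nor $u$, so it is $b^s$. Then $\sigma=0$ by
Lemma~\ref{lem:past}(a).

\paragraph{If $\psi(w)=0$, then $w\in\bM$.}
Since $P(x)\le x/2$, every orbit that meets $\Gamma$ at $x>0$ winds onto $l$, and
similarly for $r$. So (M1)--(M4) persist. The unstable separatrices of the saddles
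$S\ne L,R$ still go to attractors or wind onto $l$, so there are no new
connections. Suppose that some fields $w_j\to v$ with $\psi(w_j)=0$ have
non-hyperbolic cycles. A subsequence of these cycles has a Hausdorff limit, which
is connected and $v$-invariant. It misses the basins of the attractors and
repellers of $v$, and it is not a single saddle. Hence it contains $l$, $b$ or
$r$, and the cycles cross the corresponding cross-section arbitrarily close to
this connection. But when $\psi=0$, such an orbit is a connection, or winds onto a
loop, or crosses $\Sigma$ and comes from $B$. So it is not periodic, a
contradiction.

\medskip
These two statements show that $\bM=\{\psi=0\}$ near $v$, and they prove
assertion 1.

\paragraph{The submanifold and assertion 4.}
Let $Z$ be the space of perturbations that vanish near $L$ and $R$. A perturbation
supported near a regular point of one connection can split it with non-zero speed
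without affecting the other two. So $d\psi(Z)=\R^3$, and $\bM$ is a submanifold of
codimension three. The formula for $\varphi$ defines a smooth function on a full
neighbourhood of $v$, and $d\varphi(Z)=0$. Take a perturbation that changes
$\lambda$ to first order and does not change $\rho$. After adding a suitable
element of $Z$, it lies in $\ker d\psi$, and $d\varphi$ does not vanish on it.

\paragraph{Assertion 3.}
Given any $\lambda>1>\rho>0$, glue a neighbourhood of either graph from two linear
saddles with these characteristic numbers and three flow boxes. A closed
transversal just inside $l$ bounds a disc. Fill this disc with an outward gradient
field that has two sources and one saddle, and do the same for $r$ with time
reversed. Fill the rest of the sphere with a flow from one source $B$ to one sink
$A$. The resulting field lies in $\bM$, so $\varphi$ takes every positive value.
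This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

The second family in Theorem~\ref{thm:marked} is only required to be continuous.
Hence $\varphi$ is also an obstruction to inducing one family from another. If a
transverse unfolding of $v_0$ is obtained from any unfolding of $\tilde v_0$ by a
continuous substitution of parameters that fixes $0$, up to equivalences that
respect the marked saddles and separatrices, then
$\varphi(v_0)=\varphi(\tilde v_0)$.

Our argument needs both loops. It does not reprove the auxiliary result
\cite[Theorem~3]{GKS} on a single broken loop, and it says nothing about the shape
of the set of sparkling connections. Neither is needed for
Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{AAIS}
V.~Arnold, V.~Afrajmovich, Yu.~Ilyashenko, L.~Shilnikov,
\emph{Bifurcation theory}, in: Dynamical Systems V, Encyclopaedia Math. Sci. 5,
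Springer, 1994.

\bibitem{GK20}
N.~Goncharuk, Yu.~Kudryashov,
\emph{Bifurcations of the polycycle ``tears of the heart'': multiple numerical
invariants}, Mosc. Math. J. 20 (2020), 323--341.

\bibitem{GK22}
N.~Goncharuk, Yu.~Kudryashov,
\emph{Families of vector fields with many numerical invariants},
Discrete Contin. Dyn. Syst. 42 (2022), no.~1; arXiv:2003.01269.

\bibitem{GKS}
N.~Goncharuk, Yu.~Kudryashov, N.~Solodovnikov,
\emph{New structurally unstable families of planar vector fields},
arXiv:1908.02693 (2019).

\bibitem{IKS}
Yu.~Ilyashenko, Yu.~Kudryashov, I.~Schurov,
\emph{Global bifurcations in the two-sphere: a new perspective},
Invent. Math. 213 (2018), 461--506.

\bibitem{IMS}
Yu.~Ilyashenko, S.~Minkov, I.~Shilin,
\emph{New numerical invariants of an unfolding of a polycycle ``tears of the
heart''}, arXiv:2511.03062 (2025).

\bibitem{MP}
I.~Malta, J.~Palis,
\emph{Families of vector fields with finite modulus of stability},
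Lecture Notes in Math. 898, Springer, 1981, 212--229.

\end{thebibliography}
\end{document}
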